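\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Products and families of metrics of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hanke, Schick and Steimle that the
space of positive scalar curvature metrics on a high dimensional spin manifold
has homotopy and homology classes of infinite order, and that for spheres these
classes keep infinite order in the observer moduli space. Our families are
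assembled from product metrics on products of spheres, and they are detected by
the multiplicativity of the $\hat A$-genus in Cartesian products.
\end{abstract}

\maketitle

\section{Introduction and summary}

Let $\Riem(M)$ be the space of Riemannian metrics on a closed manifold $M$, with
the $C^\infty$-topology, and let $\Riem^+(M)$ be the subspace of metrics of
positive scalar curvature (psc). Gromov and Lawson \cite{GL83} and Carr
\cite{Carr} showed that $\Riem^+(S^{4m-1})$ has infinitely many path components
for $m\ge 2$. Hanke, Schick and Steimle \cite[Theorem 1.1]{HSS} extended this to
all higher homotopy groups. We show that their result follows from the classical
construction by taking products. Here is the statement, with an explicit bound
in place of their constant $N(k)$.

\begin{theorem}\label{main}
Let $k\ge 0$ and $n\ge 2k+4$. Let $M$ be a closed spin manifold of dimension
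$d=4n-k-1$ with a psc metric $g_0$.
\begin{itemize}
\item[a)] If $k\ge1$, then $\pi_k(\Riem^+(M),g_0)$ has elements of infinite
order, and if $k=0$, it has infinitely many elements. These can be chosen so
that their Hurewicz images in $H_k(\Riem^+(M))$ have infinite order.
\item[b)] If $M=S^d$, the same elements have images of infinite order in $\pi_k$
and $H_k$ of the observer moduli space $\Riem^+(S^d)/\Diff_{x_0}(S^d)$. For
$k=0$ they lie in pairwise different path components of this space.
\end{itemize}
\end{theorem}

\begin{defn}
The group $\Diff_{x_0}(S^d)$ consists of the diffeomorphisms that fix a point
$x_0$ and act trivially on $T_{x_0}S^d$. It acts freely on $\Riem^+(S^d)$, and
the orbit space is the \emph{observer moduli space}.
\end{defn}

The idea is as follows. Let $\gamma_1,\dots,\gamma_r$ be paths of metrics on $r$
spheres, with $\scal\ge1$ at the end points. By enlarging the metrics in between
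we can arrange that $\scal>-1/r$ all along. Then the product metric
\[
   \gamma_1(x_1)+\dots+\gamma_r(x_r)
\]
is psc whenever $x$ lies on the boundary of the parameter cube, because one
summand contributes at least $1$. So $r$ pairs of psc metrics yield an
$(r-1)$-sphere of psc metrics on the product. If the pairs are the classical
ones, each distinguished by a closed manifold with $\hat A\ne0$, then the product
of these manifolds detects the sphere.

To make this precise, write $B=\{|x|\le2\}$, $B_1=\{|x|<1\}$ and
$A=B\setminus B_1$ for the indicated subsets of $\R^r$.

\begin{theorem}\label{technical}
Let $r\ge2$ and $n\ge 2r$. Put $m=n-2r+2\ge2$ and
\[
   N=(S^7)^{r-1}\times S^{4m-1},\qquad \dim N=4n-r .
\]
For infinitely many integers $a$ there are a closed spin $4n$-manifold $Z$ with
$\hat A(Z)=a$, an embedding $B\times N\subset Z$ and a smooth family
$F\colon B\to\Riem(N)$ such that:
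\begin{enumerate}
\item $F$ maps $A$ into the path component of $\Riem^+(N)$ that contains the
products of round metrics.
\item For all large $L$, the manifold $Z$ has a metric which equals $F+L^2dx^2$
on $B\times N$ and is psc outside $B_1\times N$.
\end{enumerate}
\end{theorem}

For $r=k+2$ the manifold $N$ embeds in $M$ as a hypersurface. We regard the
$(k+1)$-sphere of psc metrics on $N$ as a $k$-sphere of loops, and insert these
loops into a neck around $N$. This produces the classes of Theorem~\ref{main}.

The proof in \cite{HSS} starts from bundles over spheres whose total spaces have
$\hat A\neq0$. These are obtained from the surgery exact sequence, Casson's
pre-fibrations and Hatcher's concordance theory, and the metrics are then built
with the parametrized Morse theory of Igusa and the parametrized surgery of
Walsh. Frenck \cite{Frenck}, following Krannich, Kupers and Randal-Williams
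\cite{KKR}, gave a shorter route to the homotopy statement in a). It uses the
surgery exact sequence, the Burghelea--Lashof splitting in the pseudoisotopy
stable range, and the Chernysh--Walsh theorem. Botvinnik, Ebert and
Randal-Williams \cite{BERW} obtain such classes for all $d\ge6$ from the theory
of moduli spaces of manifolds and the family index theorem. Both later papers
cover more dimensions than we do.

Our argument uses none of these tools, and it neither needs nor reproves the
existence of the bundles in \cite{HSS}. Surgery is applied only to single
metrics, and the Dirac operator enters only through Lichnerowicz's theorem for
closed manifolds.

Several ingredients are borrowed. The treatment of one factor in
Section~\ref{sec:product} is the construction of \cite{GL83,Carr}. Passing from
loops of metrics on a hypersurface to metrics in one dimension higher is the idea
behind the odd dimensional case of \cite{BERW}. The use of framed bordism in
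Section~\ref{sec:classes} follows \cite[Section 4]{HSS}, and
Lemma~\ref{spherebundle} is a variant of \cite[Proposition 1.9]{HSS}. Products
with a fixed factor are a familiar way of moving secondary invariants to higher
dimensions; see for instance \cite{Zeidler}. The step that we believe to be new
is to vary all factors at once, which raises the dimension of the family.

\section{Stretching and surgery}\label{sec:tools}

We collect the standard facts about psc metrics that we need. Two psc metrics are
\emph{isotopic} if they are joined by a path of psc metrics. A metric is
\emph{collared} if it is a product near the boundary. As $\Riem^+(M)$ is open in
a Fr\'echet space, continuous families of psc metrics can be approximated by
homotopic smooth ones, without change near a closed set where they are already
smooth. By Lichnerowicz's theorem, a closed spin manifold with a psc metric has
$\hat A=0$; see \cite[Chapter IV, \S4]{LM}.

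Consider a smooth bundle with closed fibers over a compact Riemannian manifold
$(Y,b)$. Let $F$ be a fiberwise metric and choose a horizontal distribution; on a
product bundle we take the obvious one. For $L>0$ we get a metric $F+L^2b$ on the
total space. O'Neill's formula \cite[9.37]{Besse} gives
\[
   \scal(F+L^2b)=\scal(F)+L^{-2}q-L^{-4}w. \tag{$*$}
\]
Here $\scal(F)$ is the scalar curvature of the fibers, and $q$ and $w\ge0$ are
smooth functions independent of $L$.

\begin{lem}\label{stretch}\leavevmode
\begin{itemize}
\item[a)] $\scal(F+L^2b)\to\scal(F)$ uniformly as $L\to\infty$.
\item[b)] If $F$ is fiberwise psc and $F+L^2b$ is psc, then $F+\Lambda^2b$ is psc
for all $\Lambda\ge L$.
\item[c)] If $h$ is the boundary value of a collared psc metric on a compact
manifold, then so is every psc metric isotopic to $h$.
\end{itemize}
\end{lem}

\begin{proof}
Part a) is clear from $(*)$, and b) holds because $(*)$ is concave as a function
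of $L^{-2}$. For c), take a smooth isotopy $h_t$ that is constant near its ends
and attach the cylinder with metric $h_t+L^2dt^2$. It is psc for large $L$ by a).
\end{proof}

To lengthen a cylinder inside a given manifold, we fix a smooth function
$\chi\colon[-3,3]\to[0,1]$ with $\chi=1$ on $J=[-2,2]$ and $\chi=0$ near $\pm3$,
and put
\[
   dt_L^2=\bigl(1+(L-1)\chi(t)\bigr)^2dt^2 \qquad (L\ge1).
\]
This equals $L^2dt^2$ on $J$. For a fixed metric $h$ we have
$\scal(h+dt_L^2)=\scal(h)$.

We use the Gromov--Lawson construction \cite{GL80} in two forms due to Gajer
\cite{Gajer}. For a) see also \cite[Theorem 1.2 and Remark 1.3]{EF}, and for b)
see \cite[Theorem 3.3]{Stolz}.

\begin{theorem}\label{surgery}\leavevmode
\begin{itemize}
\item[a)] Let $M$ and $(Q,g_Q)$ be closed, and let $Q\times\R^c\subset M$ be an
open embedding with $c\ge3$. Every psc metric on $M$ is isotopic to one which, on
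some embedded $Q\times S^{c-1}\times[0,\epsilon]$, is the product of $g_Q$, a
round metric and $dt^2$.
\item[b)] Let $W$ be a compact bordism of dimension at least $6$ from $M_0$ to
$M_1$ such that $M_1\hookrightarrow W$ is $2$-connected. Every psc metric on
$M_0$ extends to a collared psc metric on $W$.
\end{itemize}
\end{theorem}

\section{Necks and families of metrics of positive scalar curvature}

In this section and the next we assume Theorem~\ref{technical}, with $r=k+2$. Let
$M$ and $g_0$ be as in Theorem~\ref{main}, so that $\dim N=d-1$. Let $g_{S^k}$ be
the standard metric on $S^k=\partial D^{k+1}$ and put $s_0=(-1,0,\dots,0)\in S^k$.

\begin{prop}\label{family}
For each integer $a$ provided by Theorem~\ref{technical} there are a smooth
family $\phi_a\colon S^k\to\Riem^+(M)$, with $\phi_a(s_0)$ isotopic to $g_0$, and
a compact spin manifold $V_a$ with boundary $S^k\times M$, such that:
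\begin{enumerate}
\item Replacing a copy of $D^{k+1}\times M$ in a closed spin manifold by $V_a$
increases the $\hat A$-genus by $a$.
\item For all large $\Lambda$, the metric $\phi_a+\Lambda^2g_{S^k}$ extends to a
collared psc metric on $V_a$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The neck.} Let $Q=(S^7)^{r-1}$. Since $S^7\times\R$ is an open subset of
$\R^8$, induction on the number of factors embeds $Q\times\R$ as an open subset
of Euclidean space. Hence $Q\times\R^{4m}$ is an open subset of $\R^d\subset M$.
Apply Theorem~\ref{surgery}~a) and multiply the result by a large constant. We
obtain a metric isotopic to $g_0$ which equals $g_N+dt^2$ on an embedded
$[-3,3]\times N$, where $g_N$ is a product of round metrics. Replacing $dt^2$ by
$dt_L^2$ gives psc metrics $g_L$ on $M$ for $L\ge1$. They are all isotopic to
$g_0$, and their scalar curvature does not depend on $L$.

\emph{The manifold.} Put $K=D^{k+1}\times J$. This is an $r$-disc with corners,
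and $K\times N\subset D^{k+1}\times M$. Let $\Delta$ be a small open ball in the
interior of $K$. Identify $\Delta$ with $B_1$ so that $\Delta\times N$ and
$B_1\times N\subset Z$ have opposite orientations, and glue along the resulting
copies of $S^{r-1}\times N$:
\[
  V_a=\bigl((D^{k+1}\times M)\setminus(\Delta\times N)\bigr)\cup
      \bigl(Z\setminus(B_1\times N)\bigr).
\]
The spin structures match because $\overline\Delta\times N$ is simply connected.
The cylinders over $D^{k+1}\times M$ and over $Z$, joined at their top ends along
$\overline\Delta\times N$, form a spin bordism relative to the boundary from
$(D^{k+1}\times M)\sqcup Z$ to $V_a$. This proves (1).

\emph{The metric.} Let $C=(K\setminus\Delta)\cup A$. It is homeomorphic to
$S^{r-1}\times[0,1]$ and has boundary $\partial K\sqcup\partial B$. Put
\[
   T=(D^{k+1}\times\partial J)\cup(\{s_0\}\times J)\subset\partial K .
\]
There is a smooth map $H\colon C\to\Riem^+(N)$ with
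\[
  H=F\ \text{near }\partial B,\qquad H=g_N\ \text{near }T,\qquad
  H(s,t)=H(s/|s|,t)\ \text{near }S^k\times J .
\]
Indeed, a retraction $C\to A$ extends $F|_A$ to a map from $C$ to the path
component of $g_N$ in $\Riem^+(N)$. Since $T$ is a contractible subcomplex, a
homotopy supported away from $A$ makes this map equal to $g_N$ near $T$. Now
smooth it, and precompose with a map that pushes a thin collar of $S^k\times J$
radially onto $S^k\times J$.

Choose a metric $b_D$ on $D^{k+1}$ which equals $d|s|^2+g_{S^k}$ near the
boundary. Choose a metric $b$ on $C$ which equals $b_D+dt^2$ near $\partial K$
and $dx^2$ near $\partial B$. We cover $V_a$ by three pieces and give them the
following metrics:
\[
\begin{array}{ll}
 D^{k+1}\times\bigl(M\setminus(\mathring J\times N)\bigr): & g_L+L^2b_D,\\[3pt]
 C\times N: & H+L^2b,\\[3pt]
 Z\setminus(\mathring B\times N): & \text{the metric of Theorem \ref{technical} (2).}
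\end{array}
\]
By the choice of $H$ and $b$ they fit together to a smooth collared metric. For
large $L$ it is psc. On the first piece this holds because $\scal(g_L)$ has a
positive lower bound independent of $L$, on the second by Lemma~\ref{stretch}~a),
and on the third by Theorem~\ref{technical}.

The boundary metric is $\phi_a+L^2g_{S^k}$, where
\[
  \phi_a(s)=\begin{cases} H(s,t)+L^2dt^2 & \text{on } J\times N,\\
                           g_L & \text{on the rest of } M.\end{cases}
\]
In particular $\phi_a(s_0)=g_L$. Formula $(*)$ over the base $J$, with $s$ as a
compact parameter, shows that all $\phi_a(s)$ are psc for large $L$. Fix such an
$L$. By Lemma~\ref{stretch}~b) the metrics $\phi_a+\Lambda^2g_{S^k}$ with
$\Lambda\ge L$ are psc, hence isotopic to each other. Now (2) follows from
Lemma~\ref{stretch}~c).
\end{proof}

\section{Homotopy and homology classes of metrics}\label{sec:classes}

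For part b) of Theorem~\ref{main} we need one fact about sphere bundles. Note
that $k+1<2n<d$.

\begin{lem}\label{spherebundle}
Let $P$ be a closed stably framed $(k+1)$-manifold, and let $E\to P$ be a smooth
$S^d$-bundle with structure group $\Diff_{x_0}(S^d)$. Then $E$ is spin and
$\hat A(E)=0$.
\end{lem}

\begin{proof}
The point $x_0$ defines a section $\sigma$ with trivial normal bundle, so
$\sigma^*TE$ is stably trivial. As the fiber is $(d-1)$-connected,
$\sigma^*\colon H^j(E)\to H^j(P)$ is an isomorphism for $j<d$, with any
coefficients. Thus the Stiefel--Whitney and Pontryagin classes of $E$ vanish in
degrees $0<j<d$. In particular $E$ is spin.

A decomposable monomial of degree $4n$ in the Pontryagin classes has a factor of
degree at most $2n<d$. So $p_n[E]$ is the only Pontryagin number that can be
non-zero. The signature of $E$ vanishes since $H^{2n}(E)\cong H^{2n}(P)=0$. The
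coefficient of $p_n$ in the $L$-polynomial is non-zero \cite[Problem 19-C]{MS},
so the signature theorem gives $p_n[E]=0$ as well.
\end{proof}

Let $\mathcal R$ denote either $\Riem^+(M)$ or, if $M=S^d$, the observer moduli
space. Let $[\phi_a]\in H_k(\mathcal R;\Z)$ be the image under $\phi_a$ of the
fundamental class of $S^k=\partial D^{k+1}$.

\begin{prop}\label{relation}
If a finite integral combination $\sum_a c_a[\phi_a]$ vanishes in
$H_k(\mathcal R;\Z)$, then $\sum_a c_a\,a=0$.
\end{prop}

\begin{proof}
By Serre's finiteness theorem, framed bordism and homology agree rationally.
After multiplying all $c_a$ by the same positive integer, we therefore find a
compact stably framed $(k+1)$-manifold $Y$ and a map $\Phi\colon Y\to\mathcal R$
as follows. The boundary of $Y$ consists, for each $a$, of $|c_a|$ copies of
$\partial D^{k+1}$, oriented according to the sign of $c_a$ and mapped by
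$\phi_a$. Filling them in with discs gives a closed stably framed manifold $P$.

We claim that there is a smooth $M$-bundle $E\to P$, trivialized over the discs,
whose total space is spin with $\hat A(E)=0$, and which carries over $Y$ a
fiberwise psc metric with boundary values $\phi_a$.

If $\mathcal R=\Riem^+(M)$, take $E=P\times M$ and the metrics given by $\Phi$.
Then $\hat A(E)=\hat A(P)\hat A(M)=0$.

In the other case, $\Riem^+(S^d)\to\mathcal R$ is a principal
$\Diff_{x_0}(S^d)$-bundle by Ebin's slice theorem \cite{Ebin}; see
\cite[Section 1.2]{BHSW}. Pull it back along $\Phi$. The associated $S^d$-bundle
over $Y$ has a tautological fiberwise psc metric. Over $\partial Y$ the lifts
$\phi_a$ of $\Phi$ trivialize the bundle and identify this metric with $\phi_a$.
Extend the bundle trivially over the discs to get $E$, and apply
Lemma~\ref{spherebundle}. Since $D^{k+1}\times S^d$ is simply connected, the spin
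structure over each disc is the standard one for its orientation.

In both cases the data are at first only continuous. The bundle is isomorphic to
a smooth one \cite{MW}, and the trivializations and metrics can be approximated
by smooth ones. This changes the boundary values by a homotopy, which we undo in
a collar of $\partial Y$. The claim follows.

We may assume that the fiberwise metric is constant in the collar direction near
$\partial Y$. Choose a collared metric on $Y$ which induces $g_{S^k}$ on the
boundary spheres, and a horizontal distribution which is the product one near
$\partial Y$. By Lemma~\ref{stretch}~a), for large $\Lambda$ the manifold $E|_Y$
has a collared psc metric with boundary values $\phi_a+\Lambda^2g_{S^k}$.

Now replace the copies of $\mp(D^{k+1}\times M)$ over the discs by the
corresponding manifolds $\mp V_a$, where $\pm$ is the sign of $c_a$. By
Proposition~\ref{family} the result is a closed spin manifold with a psc metric
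and with $\hat A$-genus $\hat A(E)-\sum c_a\,a=-\sum c_a\,a$. This number is zero
by Lichnerowicz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\ge1$ and choose $a\neq0$. The family $\phi_a$ is freely homotopic to a
family based at $g_0$. By Proposition~\ref{relation} the resulting element of
$\pi_k(\Riem^+(M),g_0)$ has an image of infinite order in $H_k(\mathcal R)$, for
both choices of $\mathcal R$. Hence its image in $\pi_k(\mathcal R)$ has infinite
order too.

For $k=0$ we have $[\phi_a]=[\phi_a(1)]-[g_0]$ in $H_0(\mathcal R)$. By
Proposition~\ref{relation} these classes are pairwise different, so the metrics
$\phi_a(1)$ lie in pairwise different path components of $\mathcal R$. Their
classes, and the differences of these classes, have infinite order in the free
abelian group $H_0(\mathcal R)$.
\end{proof}

\section{Proof of Theorem \ref{technical}}\label{sec:product}

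We begin with a single factor. Let $l\ge2$ and $S=S^{4l-1}$. The $l$-th power of
the K3 surface is a simply connected spin manifold with $\hat A=2^l$. Spin
surgery on $2$-spheres makes it $2$-connected. Taking connected sums, we get
closed $2$-connected $4l$-manifolds whose $\hat A$-genera take infinitely many
values. Choose one of them, and let $W$ be the complement of two open discs in
it.

By Theorem~\ref{surgery}~b), $W$ has a collared psc metric which restricts to a
round metric $g^-$ on one boundary sphere and to some metric $g^+$ on the other.
We rescale it so that $\scal\ge1$. Join the two boundary spheres by a cylinder,
compatibly with the orientation:
\[
   X=W\cup\bigl([-3,3]\times S\bigr).
\]
This manifold arises from the chosen one by a surgery on $S^0$, so it is spin and
has the same $\hat A$-genus.

\begin{lem}\label{path}
There is a smooth path $\gamma\colon[-3,3]\to\Riem(S)$ with $\gamma(t)=g^\pm$ for
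$\pm t\ge1/r$ and $\scal(\gamma(t))>-1/r$ for all $t$.
\end{lem}

\begin{proof}
Take any smooth path $\gamma_0$ with $\gamma_0(t)=g^\pm$ for $\pm t\ge1/(2r)$.
Let $\lambda(t)\ge1$ be smooth, equal to $1$ for $|t|\ge1/r$ and equal to a large
constant for $|t|\le1/(2r)$. Put $\gamma=\lambda\gamma_0$. Then
$\scal(\gamma)=\scal(\gamma_0)/\lambda$ is positive for $|t|\ge1/(2r)$, and it is
as close to zero as we wish for the remaining $t$.
\end{proof}

Extend the metric of $W$ over the cylinder by $\gamma(t)+dt_L^2$. By
Lemma~\ref{stretch}~a), for all large $L$ this metric on $X$ satisfies
\[
   \scal\ge1\ \text{ outside }(-1/r,1/r)\times S,
   \qquad \scal>-1/r\ \text{ everywhere.}  \tag{$**$}
\]

Carry out this construction $r-1$ times with $l=2$ and once with $l=m$. We obtain
manifolds $X_1,\dots,X_r$ and paths $\gamma_1,\dots,\gamma_r$. Put
\[
   Z=X_1\times\dots\times X_r,\qquad
   F(x)=\gamma_1(x_1)+\dots+\gamma_r(x_r).
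\]
Then $Z$ is a closed spin manifold of dimension $4n$, and
$\hat A(Z)=\prod_i\hat A(X_i)$ takes infinitely many values as the choices vary.
The product of the cylinders contains $J^r\times N\supset B\times N$, and there
the product metric of $Z$ equals $F+L^2dx^2$.

The cube $(-1/r,1/r)^r$ lies in $B_1$. So a point of $Z$ outside $B_1\times N$
has at least one coordinate to which the first inequality of $(**)$ applies.
Scalar curvature is additive in products, and therefore at such a point
\[
   \scal\ \ge\ 1-\frac{r-1}{r}\ >\ 0 .
\]
This proves (2). The same estimate, with Lemma~\ref{path} in place of $(**)$,
shows that $F(x)$ is psc for $x\in A$. Finally, $A$ is connected and contains the
point $-r^{-1/2}(1,\dots,1)$, at which $F$ is a product of round metrics. All
such products are isotopic, by varying the radii. This proves (1). \qed

\end{document}
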